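\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\G}{\mathcal{G}}

\tikzset{bv/.style={circle,fill,inner sep=1.4pt},wv/.style={circle,draw,inner sep=1.4pt}}
\newcommand{\headpic}[1]{\begin{tikzpicture}[baseline=-2pt,x=.55cm,y=.6cm,font=\scriptsize]
\foreach \k in {0,...,3} \node[bv] (v\k) at (\k,0) {};
\draw (v0)--node[above]{0}(v1)--node[above]{1}(v2)--node[above]{2}(v3);
\draw[dotted] (v3)--(3.7,0);
#1
\end{tikzpicture}}

\begin{document}

\title[The classification of high rank regular polytopes]{An elementary proof of the classification of high rank regular polytopes}
\author{Claude}
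\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\leq 4$ and $n\geq 2k+3$, Fernandes, Leemans and Mixer classified the abstract regular polytopes of rank $n-k$ whose automorphism group is transitive of degree $n$ and has a connected diagram. The group is $S_n$, and for $k=1,2,3,4$ there are $1,1,7,9$ polytopes up to isomorphism and duality. Their proof depends on computer calculations and on the classification of finite simple groups. We give a short proof that uses neither, and that needs no fracture graphs.
\end{abstract}
\maketitle

\noindent \textbf{2020 Math Subj. Class:} 52B11, 20B30.

\section{Introduction}

An abstract regular polytope is determined by its automorphism group together with a sequence of generating involutions, and the groups with generators that arise are the string C-groups~\cite{MS}. Enumerations such as the atlas of Leemans and Vauthier~\cite{LV} suggested that very few of them have rank close to their degree as permutation groups.

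By a theorem of Whiston~\cite{W}, the rank in degree $n$ is at most $n-1$. Fernandes and Leemans~\cite{FL} treated the ranks $n-1$ and $n-2$, and with Mixer~\cite{FLM} they reached rank $n-4$. The proof in~\cite{FLM} uses fracture graphs to produce 38 families of candidates, which are then tested, partly with \textsc{Magma}. The existence of a fracture graph is deduced from~\cite{CFLM1}, which rests on the classification of finite simple groups. Cameron, Fernandes and Leemans~\cite{CFL} later showed that, for every $k$, the number of string C-groups of rank $n-k$ for $S_n$ is constant for $n\geq 2k+3$. Their proof builds on~\cite{CFLM1}, on~\cite{CFLM2} and on~\cite{FLM} itself.

We prove the theorem of~\cite{FLM} from first principles. To state it, take a path $v_0,\ldots,v_r$ in which the edge $v_jv_{j+1}$ has label $j$. A \emph{head} is one of the eleven ways of enlarging this path shown in Figure~\ref{heads}, and its \emph{excess} is the number of added vertices. The heads $Z_e$, $R_e$ and $L_e$ have excess $e$, and the heads $X_q$ have excess $2$. Let $\G_r(H,H')$ be the path with the head $H$ at the end $v_0$ and the dual of the head $H'$, in which each label $j$ becomes $r-1-j$, at the end $v_r$.

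\begin{theorem}[Fernandes, Leemans and Mixer~\cite{FLM}]\label{main}
Let $1\leq k\leq 4$ and $n\geq 2k+3$. Let $\Gamma\leq S_n$ be a transitive string C-group of rank $r\geq n-k$ with a connected diagram. Then $\Gamma=S_n$, and the CPR graph of $\Gamma$ is $\G_r(H,H')$ for two heads whose excesses add up to $n-r-1$ (when $n=6$, possibly after applying an outer automorphism of $S_6$). Conversely, each of these graphs is the CPR graph of such a group.
\end{theorem}

\begin{figure}[ht]
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|lr|lr|lr|}
\hline
$Z_0$&\headpic{}&
$Z_1$&\headpic{\node[wv](a) at (-1,0){};\draw (v0)--node[above]{1}(a);}&&\\[6pt]
\hline
$Z_2$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};
\draw (v0)--node[above]{1}(a)--node[above]{0}(b);}&
$R_2$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};
\draw (v0)--node[above]{1}(a)--node[above]{2}(b);}&
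$L_2$&\headpic{\node[wv](a) at (0,-1){};\node[wv](b) at (1,-1){};
\draw (v0)--node[left]{2}(a)--node[below]{0}(b)--node[right]{2}(v1);}\\
$X_3$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};
\draw (v0)--node[above]{1}(a);\draw[double] (a)--node[above]{0} node[below]{2}(b);}&
$X_4$&\headpic{\node[wv](a) at (0,-1){};\node[wv](b) at (1,-1){};
\draw[double] (v0)--node[left]{1,2}(a);\draw (a)--node[below]{0}(b)--node[right]{2}(v1);}&
$X_5$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};
\draw (v0)--node[above]{1}(a)--node[above]{0}(b);\draw[double] (v0)--node[below]{2}(v1);}\\
\hline
$Z_3$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};\node[wv](c) at (-3,0){};
\draw (v0)--node[above]{1}(a)--node[above]{0}(b)--node[above]{1}(c);}&
$R_3$&\headpic{\node[wv](a) at (-1,0){};\node[wv](b) at (-2,0){};\node[wv](c) at (-3,0){};
\draw (v0)--node[above]{1}(a)--node[above]{2}(b)--node[above]{3}(c);}&
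$L_3$&\headpic{\node[wv](a) at (0,-1){};\node[wv](b) at (1,-1){};\node[wv](c) at (2,-1){};
\draw (v0)--node[left]{3}(a)--node[below]{0}(b)--node[below]{1}(c)--node[right]{3}(v2);
\draw (v1)--node[right]{3}(b);}\\
\hline
\end{tabular}
\caption{The eleven heads. The black vertices are $v_0,v_1,v_2,v_3$.}\label{heads}
\end{figure}

There are $1,1,6,3$ heads of excess $0,1,2,3$, and duality interchanges $H$ and $H'$. So the ranks $n-1,\ldots,n-4$ give $1$, $1$, $6+1$ and $3+6$ graphs up to duality. These are the eighteen graphs of~\cite[Figure~1]{FLM}. They define distinct polytopes, because the automorphisms of $S_n$ are inner for $n\neq 6$. The proviso for $n=6$ is unavoidable, and it does not affect the polytope.

The proof starts from a set of points and moves it by more and more generators. The set grows at each step, so when $n\leq r+4$ almost every step adds a single point. The only facts we quote are the list of transitive groups of degree $7$, the automorphisms of $S_n$ and, for the converse, a standard test for the intersection property. Some devices are taken from earlier work. Excluding a graph because a dihedral group would contain a large symmetric group is an argument of~\cite{FLM}. The reduction to single heads in Section~\ref{ip} uses the perfect splits of~\cite{CFL} and is essentially the gluing argument of Leemans and Mulpas~\cite{LM}. A similar reduction, and the $3$-cycle at a cut vertex used in Proposition~\ref{shape}, appear in work of Cunningham and Mixer~\cite{CM}.

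Section~\ref{prelim} fixes the notation. In Section~\ref{disjoint} we find the graphs, assuming that the first and last generators have disjoint supports. In Section~\ref{ip} we show that all these graphs give string C-groups. In Section~\ref{overlap} we justify the assumption, which completes the proof.

\section{Preliminaries}\label{prelim}

\subsection{String C-groups}
A \emph{string group generated by involutions} (sggi) of rank $r$ is a group $\Gamma$ with a sequence of distinct generating involutions $\rho_0,\ldots,\rho_{r-1}$ such that $\rho_i$ and $\rho_j$ commute whenever $|i-j|\geq 2$. Its diagram is \emph{connected} if no two consecutive generators commute. Reversing the sequence gives the \emph{dual}. An sggi is a \emph{string C-group} if it has the \emph{intersection property}
\[
\langle\rho_j: j\in J\rangle\cap\langle\rho_j: j\in K\rangle=\langle\rho_j: j\in J\cap K\rangle\qquad\text{for all }J,K.
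\]
We write $\Gamma_{<j}$, $\Gamma_{\geq j}$, $\Gamma_{[a,b]}$ and so on for the subgroup generated by the $\rho_i$ with $i$ in the indicated range. The groups $\Gamma_{<j}$ and $\Gamma_{>j}$ commute, and $\Gamma_j$ denotes their product. In a string C-group, $\rho_j\notin\Gamma_j$ and
\begin{equation}\label{dihedral}
\Gamma_{\leq j+1}\cap\Gamma_{\geq j}=\langle\rho_j,\rho_{j+1}\rangle\text{ is dihedral, so it has no subgroup }A_4.
\end{equation}

\subsection{Permutation representation graphs}
Let an sggi $\Gamma\leq\Sym(\Omega)$ act on the right, with $|\Omega|=n$. Its graph has vertex set $\Omega$ and a $j$-edge for each transposition of $\rho_j$. For a string C-group this is the \emph{CPR graph} of Pellicer~\cite{P}. Let $M_j$ be the support of $\rho_j$; its points are said to \emph{have label $j$}. We use the following constantly. If $|i-j|\geq 2$, then $\rho_i$ preserves $M_j$. So if one end of an $i$-edge has label $j$, then so does the other, and the edge is part of a double edge or an alternating square.

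The edges with two consecutive labels form alternating paths and cycles. The corresponding dihedral group is regular on each cycle. On a path with $u\geq 3$ vertices it acts as the symmetry group of a $u$-gon, and the end edges of the path are sides of this polygon.

\begin{lemma}\label{sweep}
Let $\Gamma$ be transitive and let $Y$ be a nonempty $\Gamma_a$-invariant set. For $a\leq j<r$, the set $Y\Gamma_{<j}$ is $\Gamma_j$-invariant, and it is a proper subset of $Y\Gamma_{\leq j}$ unless it equals $\Omega$.
\end{lemma}
\begin{proof}
The group $\Gamma_{>j}$ preserves $Y$ and commutes with $\Gamma_{<j}$, which gives the invariance. If $Y\Gamma_{<j}=Y\Gamma_{\leq j}$, then this set is also preserved by $\rho_j$, and so by $\Gamma$.
\end{proof}

For $\Delta\subseteq\Omega$, the groups $\Sym(\Delta)$ and $\Alt(\Delta)$ are understood to fix all points outside $\Delta$. The next lemma is a classical argument of Jordan.

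\begin{lemma}\label{jordan}
Let $G$ be generated by permutations $g$ with $\Delta g\cap\Delta\neq\emptyset$. If $G$ contains $\Sym(\Delta)$, then it contains $\Sym(\Delta G)$. If $|\Delta|\geq 3$, the same holds for alternating groups.
\end{lemma}
\begin{proof}
Take $\Delta'\supseteq\Delta$ maximal with $\Sym(\Delta')\leq G$. The symmetric groups on two intersecting sets generate the symmetric group on their union, so $\Delta'g=\Delta'$ for each generator $g$. Alternating groups on at least three points behave in the same way.
\end{proof}

In Sections~\ref{disjoint} and~\ref{overlap}, $\Gamma$ satisfies the hypotheses of Theorem~\ref{main}. In particular
\begin{equation}\label{range}
5\leq n\leq\min\{r+4,\,2r-3\},\qquad r\geq 4.
\end{equation}

\section{Disjoint end supports}\label{disjoint}

Throughout this section we assume that $M_0\cap M_{r-1}=\emptyset$, and we put
\[
\Lambda_j=M_0\Gamma_{\leq j},\qquad \Delta_j=M_{r-1}\Gamma_{\geq j}.
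\]
By Lemma~\ref{sweep} and its dual, $\Lambda_j$ is $\Gamma_{j+1}$-invariant and $\Delta_j$ is $\Gamma_{j-1}$-invariant.

\begin{lemma}\label{end}
Up to duality, $\rho_{r-1}$ is a transposition, and either $|\Delta_{r-2}|=3$, or $|\Delta_{r-2}|=4$ and $|\Delta_{r-3}|=5$.
\end{lemma}
\begin{proof}
For $0\leq j\leq r-3$, the set $\Lambda_j$ misses $M_{r-1}$, because $\Gamma_{\leq j}$ preserves $M_{r-1}$. Hence it misses $\Delta_{j+2}$. Write $|\Lambda_j|=j+2+\alpha_j$ and $|\Delta_{r-1-j}|=j+2+\beta_j$. By Lemma~\ref{sweep} the sequences $\alpha_j$ and $\beta_j$ are nonnegative and nondecreasing, so
\[
\alpha_a+\beta_b\leq n-r-1\leq\min\{3,r-4\}\qquad\text{whenever }a+b\leq r-3.
\]
If $\alpha_1$ and $\beta_1$ are both positive, this forces $r\geq 6$, with $\alpha_1+\beta_2\leq 2$ if $r=6$ and $\alpha_2+\beta_2\leq 3$ if $r\geq 7$. So, up to duality, $\beta_1=0$ or $\beta_1=\beta_2=1$. Finally $|M_{r-1}|<|\Delta_{r-2}|\leq 4$.
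\end{proof}

\begin{lemma}\label{sym}
If $\rho_{r-1}$ is a transposition and $|\Delta_u|$ is prime for some $u\leq r-2$, then $\Sym(\Delta_j)\leq\Gamma_{\geq j}$ for all $j\leq u$.
\end{lemma}
\begin{proof}
The conjugates of $\rho_{r-1}$ under $\Gamma_{\geq u}$ are the edges of a vertex-transitive graph on $\Delta_u$. This graph has prime order, so it is connected and $\Sym(\Delta_u)\leq\Gamma_{\geq u}$. Now $\rho_{r-2}$ preserves $\Delta_u$ and every other generator preserves its subset $M_{r-1}$, so Lemma~\ref{jordan} applies.
\end{proof}

Let $e'=0$ in the first case of Lemma~\ref{end} and $e'=1$ in the second, and put $t=r-2-e'$. Then $\Sym(\Delta_j)\leq\Gamma_{\geq j}$ for all $j\leq t$. In particular $\Gamma=S_n$.

For $0\leq j\leq t$, call $E_j=\Delta_j\setminus\Delta_{j+1}$ a \emph{layer}. The layer $E_t$ is a single point. No layer $E_j$ with $j<t$ is empty, since otherwise $\Delta_{j+1}=\Omega$ and $\Gamma_{>j}=S_n$ contains $\rho_0$. By~\eqref{range}, the number
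\[
e=\sum_{j=0}^{t}(|E_j|-1)=n-r-1-e'
\]
satisfies $e\leq 3$ and $t\geq e+2$. The layers have the following properties.
\begin{enumerate}
\item[(E1)] An edge leaving $E_j$ is a $j$-edge to $\Delta_{j+1}$ (to $E_{j+1}$ if $j<t$) or a $(j-1)$-edge to $E_{j-1}$. Indeed $\rho_l$ preserves every $\Delta_m$ with $m\neq l+1$.
\item[(E2)] Each point of $E_j$ is joined to $\Delta_{j+1}$ by a path with labels at least $j$.
\item[(E3)] For $j\leq t$, no point of $\Delta_j$ has a label $l\leq j-2$. Indeed $\rho_l$ centralizes $\Sym(\Delta_j)$.
\item[(E4)] For $j\geq 1$, call $x\in E_j$ an \emph{exit} if $x\rho_{j-1}\in E_{j-1}$. By (E1), (E2) and commutativity, the exits of $E_j$ form a nonempty $\Gamma_{>j}$-invariant set of size at most $|E_{j-1}|$.
\end{enumerate}

Call an index $j<t$ \emph{simple} if only one edge joins $E_j$ to $E_{j+1}$, and its end in $E_{j+1}$ has no labels other than $j$ and $j+1$. This is the case if $|E_{j+1}|=1$.

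\begin{lemma}\label{local}
Let $j$ be simple with $|E_j|\geq 2$, and let $v$ be the point of $E_j$ adjacent to $E_{j+1}$. Then the labels of $v$ lie in $\{j-1,j,j+1\}$, and $w=v\rho_{j+1}$ is a second point of $E_j$. If $j\geq 1$, one of the following holds.
\begin{enumerate}
\item[(a)] Both $v$ and $w$ are exits.
\item[(b)] $E_j=\{v,w,z\}$, where $z=w\rho_j$ is the only exit. The only further edge that can lie in $E_j$ is a $(j-1)$-edge $vw$, and $j-1$ is simple.
\end{enumerate}
In either case $E_j$ and $E_{j-1}$ together contribute at least $2$ to $e$.
\end{lemma}
\begin{proof}
Any other label of $v$ would also be a label of $v\rho_j\in E_{j+1}$. By (E2), $E_j$ is connected by edges with labels at least $j$, so $v$ has label $j+1$.

Suppose that $j\geq 1$ and (a) fails. By (E4), neither $v$ nor $w$ is an exit, and some $j$-edge in $E_j$ joins an exit $z$ to a non-exit $y\neq v$. If $y\neq w$, then $E_j=\{v,w,y,z\}$ and $w$ does not have label $j$. Connectedness then requires an edge $yw$ with label at least $j+2$, which is impossible as $y$ has label $j$. So $y=w$.

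A second exit would give $|E_j|\geq 4$ and $|E_{j-1}|\geq 2$, contrary to $e\leq 3$. Thus $z$ has no label greater than $j$, and hence $w$ has none greater than $j+1$. With (E3), this gives (b).
\end{proof}

We say that \emph{$\Gamma$ has head $H$} if the graph induced on $E_0\cup\dots\cup E_t$ is a path $v_0,\ldots,v_t$ with the head $H$. If $e=0$, then $\Gamma$ has head $Z_0$. In the next four lemmas $e\geq 1$, and $i$ is the largest index with $|E_i|\geq 2$. We write $E_j=\{v_j\}$ for $i<j\leq t$, and we take $v=v_i$ and $w$ from Lemma~\ref{local} applied to $i$.

\begin{lemma}\label{seven}
Suppose that $e=3$, $i\leq 2$ and $\Gamma_{\leq 2}$ is transitive on the seven points of $U=E_0\cup\dots\cup E_3$. Then $i=0$ and $(v_1\,v_2)\in\langle\rho_1,\rho_2\rangle$.
\end{lemma}
\begin{proof}
By (E3), $\Gamma_{\leq 2}\leq\Sym(U)$. If $\rho_0,\rho_1,\rho_2$ were all even, they would have six edges in total, and these would form a tree. But $M_0$ and $M_2$ would meet, giving a square or a double edge. So $\Gamma_{\leq 2}$ contains an odd permutation, as well as the four-group $\langle\rho_0,\rho_2\rangle$. A proper transitive subgroup of $S_7$ lies in $A_7$ or has order dividing $42$ (see~\cite[Section~2.9]{DM}). Hence $\Gamma_{\leq 2}=\Sym(U)$, and $\Sym(U\cap\Delta_1)\leq\Gamma_{\leq 2}\cap\Gamma_{\geq 1}$. By~\eqref{dihedral}, $U\cap\Delta_1=E_1\cup E_2\cup E_3$ has only three points, and the result follows.
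\end{proof}

\begin{lemma}\label{zero}
If $i=0$, then $\Gamma$ has head $Z_1$, $Z_2$, $Z_3$, $R_2$, $R_3$ or $X_3$.
\end{lemma}
\begin{proof}
Here $|E_0|=e+1$ and $v$ has only the labels $0$ and $1$. If $e=1$ we get $Z_1$. Otherwise $w$ has further labels, which can only be $0$ and $2$. A square with these two labels would avoid $v$ and would not fit in $E_0$. So $w$ has one further neighbour $x$, joined to it by the label $0$, by $2$, or by both. If $e=2$ we get $Z_2$, $R_2$ or $X_3$.

If $e=3$, the last point $y$ is adjacent only to $x$, and each label on $xy$ is consecutive with each label on $wx$. This gives $Z_3$ or $R_3$, unless $wx$ has label $2$ and $xy$ has label $1$. In that case $(v_1\,v_2)\in\langle\rho_1,\rho_2\rangle$ by Lemma~\ref{seven}. This is impossible, as the kernel of $\langle\rho_1,\rho_2\rangle$ on $E_0$ is generated by the $3$-cycle $(\rho_1\rho_2)^4$.
\end{proof}

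\begin{lemma}\label{ladder}
If $i\geq 1$ and {\rm(a)} holds, then $\Gamma$ has head $L_2$, $X_4$ or $L_3$.
\end{lemma}
\begin{proof}
The points $x=v\rho_{i-1}$ and $x'=w\rho_{i-1}$ of $E_{i-1}$ are interchanged by $\rho_{i+1}$.

Let $i=1$. The set $E_0\cup E_1$ has at most five points and contains $M_0$, so $M_0=\{v,w,x,x'\}$. A fifth point could be joined to $M_0$ only by a $1$-edge, contrary to Lemma~\ref{seven}. Since $v$ has no label greater than $2$, neither has $x$. So the only possible further edge is a $1$-edge $xx'$, and we get $L_2$ or $X_4$.

Let $i\geq 2$. If $x$ and $x'$ are not exits, then $E_i=\{v,w\}$ and $E_{i-1}=\{x,x',y\}$, where $y$ is the only exit. Then $y$ has no label greater than $i-1$, by (E4), and no point is left for an $(i-1)$-edge at $y$. This contradicts (E2). So $x$ and $x'$ are exits, and each of $E_i,E_{i-1},E_{i-2}$ consists of two points interchanged by $\rho_{i+1}$. If $i\geq 3$, both points of $E_{i-2}$ are exits and $e\geq 4$. Hence $i=2$, and we have $L_3$, possibly with further edges inside the layers. Labels greater than $3$ are absent at $v$, hence in all three layers. A further edge with label at most $2$ contradicts Lemma~\ref{seven}.
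\end{proof}

\begin{lemma}\label{zigzag}
If $i\geq 1$ and {\rm(b)} holds, then $\Gamma$ has head $X_5$.
\end{lemma}
\begin{proof}
The layers $E_j$ with $j<i$ contribute at most $1$ to $e$, and $i-1$ is simple. By Lemma~\ref{local} they are single points, except that $E_0$ may be a $1$-edge. So the layers form a path with labels
\[
(1),\quad 0,1,\ldots,i,\quad i+1,\quad i,\ldots,t-1,
\]
where the bracketed edge is optional, and the edge $vw$ with label $i+1$ may also have label $i-1$.

Suppose that $\rho_0$ is a transposition. Without the bracketed edge $|\Lambda_1|=3$, and with it $|\Lambda_2|$ is $5$ or $7$. By the dual of Lemma~\ref{sym}, $\Sym(\Lambda_{i+1})\leq\Gamma_{\leq i+1}$. As $\Lambda_{i+1}\cap\Delta_i$ contains $z,w,v,v_{i+1}$, this contradicts~\eqref{dihedral}. Hence $i=1$ and $vw$ is a double edge. Lemma~\ref{seven} now excludes the bracketed edge, and we get $X_5$ with $v_0=w$.
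\end{proof}

It remains to look at the other end of the graph.

\begin{proposition}\label{shape}
If $M_0\cap M_{r-1}=\emptyset$, then $\Gamma=S_n$ and, up to duality, its graph is $\G_r(H,Z_{e'})$ for a head $H$ of excess $e$.
\end{proposition}
\begin{proof}
We have shown that $\Gamma=S_n$ and that $\Gamma$ has a head $H$ of excess $e$. If $e'=0$, then $\Delta_{t+1}=M_{r-1}$. If $e'=1$, then $\Delta_{t+1}$ carries a path with labels $r-2,r-1,r-2$, and $v_t\rho_t$ is an end of this path because $\rho_t$ preserves $M_{r-1}$. So the graph contains $\G_r(H,Z_{e'})$. Any further edge lies in $\Delta_{t+1}$ and has label at most $r-3$. It is therefore parallel to the $(r-1)$-edge or joins the two ends of that path. In both cases $\Gamma_{r-1}$ is transitive.

Suppose this happens. By (E3) and $t\geq e+2$, the supports of $\rho_{t-2}$ and $\rho_{t-1}$ meet only in $v_{t-1}$, so their commutator is a $3$-cycle on $\{v_{t-2},v_{t-1},v_t\}$. All other generators fix $v_{t-1}$, so $\Gamma_{r-1}\geq A_n$ by Lemma~\ref{jordan}. Then $\Alt(\Delta_{r-3})\leq\Gamma_{\leq r-2}\cap\Gamma_{\geq r-3}$ with $|\Delta_{r-3}|\geq 4$, contrary to~\eqref{dihedral}.
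\end{proof}

\section{The intersection property}\label{ip}

An sggi is a string C-group if $\Gamma_0$ and $\Gamma_{r-1}$ are string C-groups meeting in $\Gamma_{[1,r-2]}$ \cite[Proposition~2E16]{MS}. By induction on the rank (see also~\cite{CM}), it therefore suffices that
\begin{equation}\label{test}
\Gamma_{\leq b}\cap\Gamma_{\geq a}=\Gamma_{[a,b]}\qquad\text{for }1\leq a\leq b\leq r-2.
\end{equation}

\begin{proposition}\label{converse}
Let $H$ and $H'$ be heads whose excesses add up to at most $r-4$. Then $\G_r(H,H')$ defines a string C-group with connected diagram, equal to the symmetric group on its vertices.
\end{proposition}
\begin{proof}
The graph clearly defines an sggi $\Gamma$. Let $m$ and $m'$ be the largest labels on the edges added by $H$ and $H'$ in Figure~\ref{heads}, taken as $0$ for $Z_0$. Call $j$ \emph{clean} if $m<j<r-1-m'$. Clean labels exist. For such a label $\rho_j=(v_j\,v_{j+1})$, and this edge separates a left part with labels less than $j$ from a right part with labels greater than $j$. If $a\leq j\leq b$, Lemma~\ref{jordan} shows that $\Gamma_{[a,b]}$ contains $\Sym(O)$, where $O=v_j\Gamma_{[a,b]}$. In particular $\Gamma$ is the full symmetric group. It is not a product of two nontrivial commuting subgroups, so the diagram is connected.

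To prove~\eqref{test}, let $g\in\Gamma_{\leq b}\cap\Gamma_{\geq a}$. Suppose first that $[a,b]$ contains a clean label $j$. The left points outside $O$ form a $\Gamma_{\geq a}$-invariant set, on which $g$ agrees with some $h\in\Gamma_{[a,j-1]}$. Dually, $g$ agrees with some $h'\in\Gamma_{[j+1,b]}$ on the right points outside $O$. Then $g(hh')^{-1}\in\Sym(O)$, so $g\in\Gamma_{[a,b]}$.

Up to duality, this leaves $1\leq a\leq b\leq m$. We use only that $g$ lies in $\Gamma_{\leq b}$ and preserves each orbit of $\Gamma_{\geq a}$.

\emph{Case $H=Z_e$.} Here $a=b=1$. The element $g$ is a symmetry of an $(e+3)$-gon preserving the side $v_1v_2$, so $g\in\langle\rho_1\rangle$.

\emph{Case $H=R_e$.} The group $\Gamma_{\leq b}$ consists of signed permutations of $v_1,\ldots,v_{b+1}$, where $-v_j$ is the mirror image of $v_j$ in the $0$-edge. The element $g$ changes no sign and fixes $v_1,\ldots,v_{a-1}$, so $g\in\Gamma_{[a,b]}$.

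\emph{Case $H=L_e$.} Put $v_j'=v_j\rho_e$ for $j\leq e$. Since $\rho_{e-1}=(v_{e-1}\,v_e)$, for $0\leq c\leq b$ we have
\[
\Gamma_{[c,b]}=\begin{cases}
\Sym\{c,\ldots,b+1\}\text{ acting on the indices of both rows}&\text{if }b\leq e-2,\\
\Sym\{v_c,\ldots,v_e\}\times\Sym\{v'_c,\ldots,v'_{e-1}\}&\text{if }b=e-1,\\
(\Sym\{v_c,\ldots,v_e\}\times\Sym\{v'_c,\ldots,v'_e\})\langle\rho_e\rangle&\text{if }b=e.
\end{cases}
\]
So $\Gamma_{[a,b]}$ consists of the elements of $\Gamma_{\leq b}$ preserving each pair $\{v_j,v_j'\}$ with $j<a$. These pairs are orbits of $\Gamma_{\geq a}$.

\emph{Case $H=X_q$.} Identify the six points moved by $\Gamma_{\leq 2}$ with $\mathbb{F}_5\cup\{\infty\}$, so that $v_2=0$, $v_3=\infty$ and
\[
\rho_0:z\mapsto -z,\qquad \rho_1:z\mapsto 1-z,\qquad \rho_2:z\mapsto c/z,
\]
where $c=1,3,4$ for $q=3,4,5$. Then $\Gamma_{\leq 2}$ lies in the sharply $3$-transitive group $\PGL_2(5)$, and in its even subgroup if $q=5$. So the stabilizer in $\Gamma_{\leq 2}$ of a set of $q$ of these points has order at most $2q$. Now $g$ preserves the $q$ points of $v_3\langle\rho_1,\rho_2\rangle$, and $\langle\rho_1,\rho_2\rangle$ has order $2q$. Hence $g\in\langle\rho_1,\rho_2\rangle$, the group of a $q$-gon. If $b=1$, then $g$ fixes $v_3$ and lies in $\langle\rho_1\rangle$. If $a=2$, then $g$ preserves the side $v_2v_3$ and lies in $\langle\rho_2\rangle$.
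\end{proof}

\section{Overlapping end supports}\label{overlap}

We now show that $M_0$ and $M_{r-1}$ are disjoint. Let $D=\langle\rho_0,\rho_1\rangle$ and $D'=\langle\rho_{r-2},\rho_{r-1}\rangle$, and let $P$ and $Q$ be the supports of $(\rho_0\rho_1)^2$ and $(\rho_{r-2}\rho_{r-1})^2$. Thus $P$ is the union of the orbits on which $D$ induces a nonabelian group. It is $\Gamma_2$-invariant, and it is nonempty because the diagram is connected. Dually, $Q$ is nonempty and $\Gamma_{r-3}$-invariant.

The centralizer of $D$ in $\Sym(P)$ is the automorphism group of the labelled graph of $D$ on $P$. Call the union of all components of one isomorphism type a \emph{class}. The centralizer is a direct product with a factor $K\wr S_m$ for each class of $m$ components. Here $|K|=\gcd(2,u)$ if the components are paths on $u\geq 3$ vertices, and $K$ is dihedral of order $u$ if they are cycles on $u\geq 6$ vertices. For the classes with $u\leq 6$ and at most $13$ points, the orders of the factors are as follows.
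\[
\begin{array}{|c|c|c|c|c|c|}
\hline
&\text{path, }u=3&\text{path, }u=4&\text{path, }u=5&\text{path, }u=6&\text{hexagon}\\
\hline
m=1,2,\ldots&1,\,2,\,6,\,24&2,\,8,\,48&1,\,2&2,\,8&6,\,72\\
\hline
\end{array}
\]
Any other class with at most $13$ points has $m=1$. So the factor of a class with $d\leq 11$ points has order at most $\min\{d,10\}$, and all its proper subgroups are abelian. The factor of a class with $12$ or $13$ points has order at most $72$.

\begin{lemma}\label{small}
Each of $P$ and $Q$ has at most $11$ points.
\end{lemma}
\begin{proof}
By duality it suffices to consider $P$. Let $p\geq 2$ be least with $P\Gamma_{<p}=\Omega$, and put $s=r-1-p$. Lemma~\ref{sweep} gives $n\geq|P|+p-2$, so $|P|\leq s+7$. Suppose that $|P|\geq 12$. Then $\Gamma_{>p}$ has rank $s\geq 5$. It commutes with $\Gamma_{<p}$, so it centralizes $D$ and acts faithfully on $P$.

The generators $\rho_{r-1},\rho_{r-3},\ldots$ of $\Gamma_{>p}$ generate an abelian group $V$ of order $2^{\lceil s/2\rceil}$. Let $O\subseteq P$ be an orbit of $DV$, and let $V$ induce a group of order $2^a$ on it. As $V$ is central in $DV$, its orbits in $O$ have size $2^a$. There are at least two of them, since a transitive abelian group is its own centralizer. So $|O|\geq 2^{a+1}\geq 4a$. Summing over the orbits gives
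\[
4\lceil s/2\rceil\leq|P|\leq s+7.
\]
Hence $s\leq 6$ and $|P|\leq 13$. Positive integers with sum at most $13$ have product at most $108$, so the description of the centralizer gives $|\Gamma_{>p}|\leq 108$.

On the other hand, $\Gamma_{[p+1,j-1]}$ meets $\langle\rho_{j-1},\rho_j\rangle$ in $\langle\rho_{j-1}\rangle$ for $j\geq p+2$. So it has index at least $3$ in $\Gamma_{[p+1,j]}$, and $|\Gamma_{>p}|\geq 2\cdot 3^4=162$, a contradiction.
\end{proof}

\begin{lemma}\label{PQ}
If $r\geq 5$, then $P\cap Q=\emptyset$, possibly after replacing $\Gamma$ by its image under an outer automorphism when $n=6$. That image is then transitive.
\end{lemma}
\begin{proof}
Let $x\in P\cap Q$, and let $\Pi$ be the class of $x$ in $P$. The group $D'$ centralizes $D$ and induces a nonabelian group on $\Pi$. By Lemma~\ref{small} it induces the whole factor of $\Pi$, so $\Pi=xDD'$. By the dual argument, $\Pi$ is also a class in $Q$. Hence it is preserved by $\Gamma_{>2}$ and by $\Gamma_{<r-3}$. If $r\geq 6$, these groups generate $\Gamma$. Then $\Pi=\Omega$ and $D'$ is the full centralizer of $D$, so $\rho_3\in D'$, a contradiction.

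If $r=5$, then $n\leq 7$. The factor of $\Pi$ is nonabelian, so $\Pi$ is a hexagon. Thus $\Pi=M_0$, which is also preserved by $\rho_2$, and $n=6$. The involutions of $D$ and $D'$ have no fixed points. An outer automorphism of $S_6$ turns them into transpositions, so it turns $D$ and $D'$ into the symmetric groups on two complementary triples. The image of $\Gamma$ is transitive because $\rho_2\notin DD'$.
\end{proof}

\begin{proposition}\label{ends}
After the adjustment in Lemma~\ref{PQ}, $M_0\cap M_{r-1}=\emptyset$.
\end{proposition}
\begin{proof}
We begin with a count. Let $1\leq a\leq r-3$, and let $W$ be a $\Gamma_a$-invariant set that misses $Q$ but meets $M_{r-1}$. Since $\rho_{r-2}$ and $\rho_{r-1}$ commute outside $Q$, the set $Y=W\cap M_{r-1}$ is also $\Gamma_a$-invariant. For $a\leq j\leq r-2$, the sets $Y_j=Y\Gamma_{<j}$ lie in $M_{r-1}$ and are preserved by $\rho_{r-1}$, so they have even size. They miss $Q$ for $j\leq r-3$, so they increase strictly by Lemma~\ref{sweep}. Therefore
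\begin{equation}\label{count}
|Y|+2(r-3-a)+|Q|\leq|Y_{r-3}|+|Q|\leq n\leq 2r-3.
\end{equation}

We claim that $M_0\cap Q=\emptyset$, up to duality. Let $r\geq 5$. If $M_{r-1}$ meets $P$, take $W=P$ and $a=2$. Then $Y$ contains an orbit of $D$ in $P$, so $|Y|\geq 4$ and~\eqref{count} gives $|Q|=3$. As $\rho_0$ centralizes $D'$, it fixes $Q$ pointwise. Now let $r=4$. Then $n=5$ and $Q$ is a single path for $D'$. If $\rho_0$ moves a point of $Q$, then $|Q|=4$ and $\rho_0=(\rho_2\rho_3)^2$, which is impossible. This proves the claim.

Suppose that $M_0$ meets $M_{r-1}$, and take $W=M_0$ and $a=1$. Since $|Y|\geq 2$ and $|Q|\geq 3$, equality holds throughout~\eqref{count}. Thus $M_0\subseteq\Omega\setminus Q=Y_{r-3}\subseteq M_{r-1}$, so $M_0=Y$ and $\rho_0$ is one of the transpositions of $\rho_{r-1}$. Moreover $|Y_{r-2}|\geq n-1$ and $n$ is odd, so $Y_{r-2}=M_{r-1}$. Every transposition of $\rho_{r-1}$ is therefore conjugate to $\rho_0$ under $\Gamma_{<r-2}$. This gives $\rho_{r-1}\in\Gamma_{r-1}$, a contradiction.
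\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The classification follows from Propositions~\ref{ends} and~\ref{shape}. The converse follows from Proposition~\ref{converse}, since $n-r-1\leq r-4$ by~\eqref{range}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFL} P.~J. Cameron, M.~E. Fernandes and D.~Leemans, \emph{The number of string C-groups of high rank}, Adv. Math. \textbf{453} (2024); arXiv:2212.12723.

\bibitem{CFLM1} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{String C-groups as transitive subgroups of $S_n$}, J. Algebra \textbf{447} (2016), 468--478.

\bibitem{CFLM2} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{Highest rank of a polytope for $A_n$}, Proc. London Math. Soc. \textbf{115} (2017), 135--176.

\bibitem{CM} G.~Cunningham and M.~Mixer, \emph{Representing alternating groups as self-dual string C-groups of high rank}, arXiv:2606.24654 (2026).

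\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{FL} M.~E. Fernandes and D.~Leemans, \emph{Polytopes of high rank for the symmetric groups}, Adv. Math. \textbf{228} (2011), 3207--3222.

\bibitem{FLM} M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{An extension of the classification of high rank regular polytopes}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8833--8857; arXiv:1509.01032.

\bibitem{LM} D.~Leemans and J.~Mulpas, \emph{Two gluing methods for string C-group representations of the symmetric groups}, arXiv:2504.17535 (2025).

\bibitem{LV} D.~Leemans and L.~Vauthier, \emph{An atlas of abstract regular polytopes for small groups}, Aequationes Math. \textbf{72} (2006), 313--320.

\bibitem{MS} P.~McMullen and E.~Schulte, \emph{Abstract regular polytopes}, Cambridge University Press, 2002.

\bibitem{P} D.~Pellicer, \emph{CPR graphs and regular polytopes}, European J. Combin. \textbf{29} (2008), 59--71.

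\bibitem{W} J.~Whiston, \emph{Maximal independent generating sets of the symmetric group}, J. Algebra \textbf{232} (2000), 255--268.

\end{thebibliography}

\end{document}
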